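# The Poincaré lemma and local CR embeddability: a proof by division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinkschulte, Hill and Nacinovich proved that an abstract CR manifold with a definite Levi form at a point is locally embeddable there if the Poincaré lemma holds for (0,1)-forms. For strictly pseudoconvex hypersurfaces of dimension at least five, the two properties are equivalent. We give a proof that uses no functional analysis, no estimate on solutions and no asymptotic parameter. The embedding is the explicit quotient $(\varphi_j-hu_j)/(1-hu_0)$, where the $u_j$ solve finitely many fixed equations. We also include a short proof of the classical converse.

## 1. Introduction

Let $(M,HM,J)$ be a smooth abstract CR manifold of type $(n,k)$, with $n,k\ge1$. Thus $\dim M=2n+k$, and the rank $n$ bundle $T^{0,1}=\{X+iJX: X\in HM\}$ is involutive. Put $N=n+k$ and fix $p\in M$. For a real covector $\xi$ annihilating $H_pM$, the Levi form is
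$$\mathcal L_p(\xi,X)=\xi([JX,X]),$$
where $X$ is extended to a section of $HM$. When $k=1$, strict pseudoconvexity at $p$ means that this form is positive definite for some $\xi$.

A smooth function $u$ is *CR* if $\bar\partial_Mu=du|_{T^{0,1}}$ vanishes. We say that $M$ is *embeddable at $p$* if there are $N$ CR functions near $p$ with linearly independent differentials. The *Poincaré lemma holds at $p$* if every smooth $\bar\partial_M$-closed (0,1)-form near $p$ equals $\bar\partial_Mu$, with $u$ smooth, on some smaller neighbourhood of $p$.

We prove both theorems of Brinkschulte, Hill and Nacinovich.

**Theorem A** ([BHN, Theorem 2]). *Suppose that $\mathcal L_p(\xi,\cdot)$ is positive definite for some $\xi$. If the Poincaré lemma holds at $p$, then $M$ is embeddable at $p$.*

**Theorem B** ([BHN, Theorem 1]). *Let $k=1$ and $n\ge2$, and let $M$ be strictly pseudoconvex at $p$. Then the Poincaré lemma holds at $p$ if and only if $M$ is embeddable at $p$.*

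### Previous proofs

The only earlier proof of Theorem A that I know is the one in [BHN], which adapts an argument of Boutet de Monvel [B]. The later paper [BHN2] uses the same method. It starts from approximate CR coordinates $\varphi_j$ and an approximate CR function $h$ with $\operatorname{Re}h\ge c|x|^2$, and then takes three steps.

1. It converts the Poincaré lemma into solvability on a fixed neighbourhood with an a priori estimate. This is quoted from [AFN], and rests on Baire's theorem and the open mapping theorem for Fréchet spaces.
2. It shows that $\bar\partial_M(\varphi_je^{-\lambda h})\to0$ in $C^\infty$ as $\lambda\to\infty$.
3. It corrects $\varphi_je^{-\lambda h}$ by a solution that is small in $C^1$, for $\lambda$ large.

The remaining implication in Theorem B, from embeddability to the Poincaré lemma, is due to Andreotti and Hill [AH] and is quoted in [BHN]. Proofs by singular integral kernels on $M$ are given in [H], [BS] and [W].

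### What is new

We replace all three steps by one algebraic identity, formula (1) below. The correction to $\varphi_j$ vanishes to second order at $p$ automatically, so it need not be small. The Poincaré lemma is applied to just $N+1$ explicit forms, and any solutions on any neighbourhoods will do.

Correcting $1/h$ by a solution of a $\bar\partial$-equation is a classical device from the Levi problem and the construction of peak functions (see [R]). The new observation is that ratios of such singular functions are smooth CR coordinates at the singular point itself.

Section 2 contains this argument. Section 3 constructs the standard functions $\varphi_j$ and $h$, which both proofs need. These two sections prove Theorem A from calculus and Borel's lemma, which says that every formal power series is the Taylor series of a smooth function.

A reader content to quote [AH], as [BHN] does, then has Theorem B as well. To avoid relying on that quotation, Section 4 derives the converse from the Bochner–Martinelli–Koppelman formula in $\mathbb C^N$. Section 5 records two further consequences of (1).

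## 2. The division argument

A smooth function or form is *flat* on a closed submanifold $Z$ if it vanishes there to infinite order. We use the following elementary fact.

> **(F)** Let $g$ be flat on $Z$. Let $a$ be smooth off $Z$, with each derivative locally bounded by some negative power of the distance $d$ to $Z$. Then $ag$, extended by zero, is smooth and flat on $Z$.

Indeed, by Taylor's theorem and the Leibniz rule, every derivative of $ag$ off $Z$ is locally $O(d^m)$ for all $m$. Its extension by zero is therefore differentiable at the points of $Z$, with derivative zero. In particular, (F) applies to powers of $1/h$ when $h$ is smooth and $|h|\ge cd^2$ with $c>0$.

Use local coordinates $x$ centred at $p$. Call a smooth function $g$ *almost CR* if $\bar\partial_Mg$ is flat at $p$. Sums and products of almost CR functions are almost CR.

**Proposition 1.** *Let $\varphi_1,\dots,\varphi_N,h$ be almost CR functions vanishing at $p$. Suppose that the $d\varphi_j(p)$ are independent and that $|h|\ge c|x|^2$ near $p$, with $c>0$. If the Poincaré lemma holds at $p$, then $M$ is embeddable at $p$.*

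*Proof.* Put $\varphi_0=1$. By (F), the forms
$$f_j=\bar\partial_M\Big(\frac{\varphi_j}{h}\Big)=\frac{h\,\bar\partial_M\varphi_j-\varphi_j\,\bar\partial_Mh}{h^2},\qquad 0\le j\le N,$$
extend smoothly across $p$. They are $\bar\partial_M$-closed off $p$, hence also at $p$ by continuity. Solve $\bar\partial_Mu_j=f_j$ near $p$, and subtract constants so that $u_j(p)=0$. For $1\le j\le N$ set
$$\psi_j=\frac{\varphi_j/h-u_j}{1/h-u_0}=\frac{\varphi_j-hu_j}{1-hu_0}.\tag{1}$$

The second expression is smooth near $p$. Off $p$, the first is a quotient of CR functions. Hence $\psi_j$ is CR near $p$, by continuity. Each of $hu_0,\dots,hu_N$ is $O(|x|^2)$, so $d\psi_j(p)=d\varphi_j(p)$. Thus the $d\psi_j$ are independent near $p$. ∎

## 3. The almost CR functions, and the proof of Theorem A

Let $\mathcal L_p(\xi,\cdot)$ be positive definite. After a linear change of coordinates we have $x=(z,t)\in\mathbb C^n\times\mathbb R^k$, where the $\partial/\partial\bar z_j$ span $T^{0,1}_p$ and $\xi=dt_1$ at $p$.

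**Lemma 2.** *There is a map $\varphi=(\varphi_1,\dots,\varphi_N)=(z,t)+O(|x|^2)$ with almost CR components.*

*Proof.* Let $L_1,\dots,L_n$ be the local frame of $T^{0,1}$ with $L_j\bar z_l=\delta_{jl}$. The bracket $[L_i,L_j]$ lies in $T^{0,1}$ and kills every $\bar z_l$, so it is zero. For $w$ one of the coordinates $z_j,t_l$, put
$$S_m=\sum_{|\alpha|\le m}\frac{(-\bar z)^\alpha}{\alpha!}L^\alpha w .$$
When $L_j$ is applied, the sum telescopes:
$$L_jS_m=\sum_{|\alpha|=m}\frac{(-\bar z)^\alpha}{\alpha!}L_jL^\alpha w=O(|x|^m).$$

Since $S_{m+1}-S_m=O(|x|^{m+1})$, Borel's lemma gives a smooth $S$ with $S-S_m=O(|x|^{m+1})$ for every $m$. Then $S$ is almost CR. Also $S=w+O(|x|^2)$, because $L_jw(p)=0$. These $N$ functions $S$ are the components of $\varphi$. ∎

The next lemma is the usual construction of the Levi polynomial.

**Lemma 3.** *For any $\varphi$ with the properties stated in Lemma 2, there is a holomorphic quadratic form $P$ such that $h=-i\varphi_{n+1}+P(\varphi)$ satisfies $\operatorname{Re}h\ge c|x|^2$ near $p$, with $c>0$.*

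*Proof.* Put $\tau=\varphi_{n+1}=t_1+O(|x|^2)$. Taylor expansion gives
$$\operatorname{Im}\tau=\ell(z)+\operatorname{Re}Q(z)+O(|t||x|)+O(|x|^3),$$
where $\ell$ is a Hermitian form and $Q$ is a holomorphic quadratic form.

Let $L=X+iJX$ be a section of $T^{0,1}$, and write $\bar L(p)=\sum a_j\,\partial/\partial z_j$. Both $L\tau$ and $\bar L\bar\tau$ are flat at $p$. Hence, at $p$,
$$2i\,\mathcal L_p(\xi,X)=[L,\bar L]\tau=L\bar L(\tau-\bar\tau)=2i\,\ell(a).$$
So $\ell$ is positive definite. Take
$$h=-i\tau-Q(\varphi_1,\dots,\varphi_n)+C\sum_{l=1}^k\varphi_{n+l}^2 .$$
Then
$$\operatorname{Re}h=\ell(z)+C|t|^2+O(|t||x|)+O(|x|^3),$$
where the term $O(|t||x|)$ does not depend on $C$. For large $C$ the quadratic part is positive definite. ∎

**Proof of Theorem A.** The functions of Lemmas 2 and 3 satisfy the hypotheses of Proposition 1. ∎

This also proves the "only if" part of Theorem B.

## 4. The converse in Theorem B

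We use the extension step of [AH], Henkin's two support functions [H], and Andersson's notation [A]. We integrate over the ambient space against an extension of the data, an idea familiar from [LR] and [CC]. By (F), no estimates for singular integrals on $M$ are then needed.

Let $k=1$ and $N=n+1\ge3$, and let $M$ be strictly pseudoconvex and embeddable at $p$. The differentials of the embedding functions span the annihilator of $T_p^{0,1}$. After a complex affine change, these functions therefore have the form $\varphi=(z,t)+O(|x|^2)$.

The function $h$ of Lemma 3 is now CR. The map $(\varphi_1,\dots,\varphi_n,h)$ identifies $M$ near $p$, as a CR manifold, with a hypersurface through $0\in\mathbb C^N$ of the form
$$\rho(z):=r(z_1,\dots,z_n,\operatorname{Im}z_N)-\operatorname{Re}z_N=0,$$
where $r$ has a nondegenerate minimum $0$ at the origin. From now on, $z$ and $\zeta$ denote points of $\mathbb C^N$.

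Let $f$ be a smooth $\bar\partial_M$-closed (0,1)-form near $0$. We work in a ball $U$ about $0$ so small that $f$ is defined on $M\cap U$, the function $\rho$ is convex, $\partial\rho/\partial\bar z_N\ne0$, and
$$\operatorname{Re}z_N\ge c|z|^2\quad\text{on }M\cap U,\qquad c>0.\tag{2}$$
We replace $M$ by $M\cap U$.

### Step 1. Extending $f$

Let $L_1,\dots,L_n,T$ be the (0,1) vector fields dual to $d\bar z_1,\dots,d\bar z_n,\bar\partial\rho$. They commute, because their brackets kill $\bar z_1,\dots,\bar z_n$ and $\rho$. The $L_j$ are tangent to $M$, and $f=\sum_{j\le n}f_j\,d\bar z_j$ with $L_if_j=L_jf_i$ on $M$.

Extend each $f_j$ smoothly to $U$. Borel's lemma in the variable $\rho$, with the other variables as parameters, gives smooth functions with expansions
$$F_j\sim\sum_{m\ge0}\frac{(-\rho)^m}{m!}\,T^mf_j$$
along $M$. Then $F_j=f_j$ on $M$, and $TF_j$ is flat on $M$ by telescoping.

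The function $g=L_iF_j-L_jF_i$ vanishes on $M$, and $Tg$ is flat on $M$. If $g=\rho^ma$ with $m\ge1$, then $Tg=m\rho^{m-1}a+\rho^mTa$, which forces $a|_M=0$. By induction, $g$ is flat on $M$. So $F=\sum_{j\le n}F_j\,d\bar z_j$ extends $f$, and $\bar\partial F$ is flat on $M$.

Multiply $F$ by a cutoff equal to $1$ near $0$, so that it has compact support in $U$. By (2), we can choose $\varepsilon>0$ so that, with
$$V=U\cap\{\operatorname{Re}\zeta_N<4\varepsilon\},$$
the form $F$ still restricts to $f$ on $M\cap V$, and $G:=\bar\partial F$ is still flat on $M\cap V$.

Let $\chi$ be a smooth function of $\operatorname{Re}\zeta_N$, equal to $1$ for $\operatorname{Re}\zeta_N\le2\varepsilon$ and to $0$ for $\operatorname{Re}\zeta_N\ge3\varepsilon$. Then $K=\operatorname{supp}\chi\cap\operatorname{supp}F$ is a compact subset of $V$. We shall solve $\bar\partial_Mu=f$ on
$$M'=M\cap\{\operatorname{Re}z_N<\varepsilon\}.$$

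### Step 2. The Bochner–Martinelli–Koppelman formula

For $(\zeta,z)\in V\times M'$, consider forms generated by the $d\zeta_j$, the $d\bar\zeta_j$, and the tangential forms $d\bar z_1,\dots,d\bar z_n$. We regard $F$, $G$ and $\chi$ as depending on $\zeta$. Let $\delta$ be contraction with $\sum(\zeta_j-z_j)\,\partial/\partial\zeta_j$, and put
$$\bar\partial=\bar\partial_\zeta+\bar\partial_M,\qquad \nabla=\delta+\bar\partial .$$
Then $\nabla$ is an antiderivation, and $\nabla^2=0$ because $\bar\partial(\zeta_j-z_j)=0$.

If $s=\sum s_j\,d\zeta_j$ and $\delta s\neq0$, the even form $\nabla s$ is invertible and $\nabla$-closed. Hence
$$[s]:=s\wedge(\nabla s)^{-1}=\sum_{m=0}^{N-1}(-1)^m\frac{s\wedge(\bar\partial s)^m}{(\delta s)^{m+1}}
\qquad\text{satisfies}\qquad\nabla[s]=1 .$$

Write $\int\omega$ for the integral over $\zeta\in V$ of the part of $\omega$ of bidegree $(N,N)$ in $\zeta$. If $\omega$ is smooth and supported in $K\times M'$, then
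$$\int\nabla\omega=\bar\partial_M\int\omega.\tag{3}$$
This holds because $\delta\omega$ has no part of that bidegree, and $\int\bar\partial_\zeta\omega=0$ by Stokes' theorem.

Put $B=[\,\sum(\bar\zeta_j-\bar z_j)\,d\zeta_j\,]$. Its term with $m=N-1$ is a constant multiple of the Bochner–Martinelli–Koppelman kernel. The corresponding formula [R, Chapter IV, §1] says that a smooth compactly supported (0,1)-form $\Phi$ on $\mathbb C^N$ is the sum of $\bar\partial v$, for a smooth function $v$, and the integral of $\bar\partial\Phi$ against this kernel. Taking $\Phi=\chi F$ and restricting to $M'$ gives
$$f=\bar\partial_Mv+\kappa\int B\wedge\bar\partial(\chi F),\tag{4}$$
where the constant $\kappa$ depends only on $N$.

### Step 3. A primitive

Write $\rho_j=\partial\rho/\partial z_j$. For $\zeta\notin M$, set
$$s=\begin{cases}\sum\rho_j(\zeta)\,d\zeta_j&\text{if }\rho(\zeta)>0,\\[2pt] \sum\rho_j(z)\,d\zeta_j&\text{if }\rho(\zeta)<0.\end{cases}$$
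Since $\rho$ is convex and $\rho(z)=0$, we have $2\operatorname{Re}\delta s\ge\rho(\zeta)$ in the first case and $2\operatorname{Re}\delta s\le\rho(\zeta)$ in the second. In both cases $2|\delta s|\ge|\rho(\zeta)|$.

By (F), the form $E=[s]\wedge G$ is therefore smooth on $V\times M'$ and flat where $\zeta\in M$. Since $\nabla G=0$, we have $\nabla E=G=\nabla F$.

Put $\sigma=[d\zeta_N]=d\zeta_N/(\zeta_N-z_N)$, which is smooth near the support of $\bar\partial\chi$, and define
$$A=\chi E+\sigma\wedge\bar\partial\chi\wedge(F-E).$$
This form is smooth and supported in $K\times M'$, and
$$\nabla A=\bar\partial\chi\wedge E+\chi G+\bar\partial\chi\wedge(F-E)=\bar\partial(\chi F).$$

Near the diagonal $\zeta=z$ we have $A=E$, which is flat on the diagonal. So $B\wedge A$ is smooth, by (F), and
$$\nabla(B\wedge A)=A-B\wedge\bar\partial(\chi F).$$
Now (3) and (4) give
$$f=\bar\partial_M\Big(v-\kappa\int B\wedge A\Big)+\kappa\int A.\tag{5}$$

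### Step 4. The last integral vanishes

A term of $A$ containing all $N$ differentials $d\zeta_j$ has $N+1$ barred differentials, so it must contain some $d\bar z_j$. These occur only in $E$, and only where $\rho(\zeta)<0$. Let $E^-$ equal $E$ there and $0$ elsewhere. It is smooth by flatness, and
$$\int A=\int\chi E^--\int\sigma\wedge\bar\partial\chi\wedge E^- .$$

Where $\rho(\zeta)<0$, the form $[s]$ is holomorphic in $\zeta$ and contains no $d\bar\zeta_j$. Thus $\bar\partial_\zeta E^-=0$, and $E^-$ has degree two in $d\bar\zeta$. Since $N\ge3$, the first integral on the right is zero.

For every holomorphic polynomial $q$ in one variable, Stokes' theorem gives
$$\int q(\zeta_N)\,d\zeta_N\wedge\bar\partial\chi\wedge E^-=-\int\bar\partial_\zeta\big(\chi\,q(\zeta_N)\,d\zeta_N\wedge E^-\big)=0 .$$
Fix $z\in M'$. On the support of the left-hand integrand, $\zeta_N$ lies in a fixed compact subset of $\{\operatorname{Re}\zeta_N\ge2\varepsilon\}$, and hence in a closed disc not containing $z_N$. On that disc $1/(\zeta_N-z_N)$ is the uniform limit of its Taylor polynomials. So the second integral is zero too.

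Thus $\int A=0$, and (5) gives a smooth solution of $\bar\partial_Mu=f$ on $M'$. This completes the proof of Theorem B. ∎

## 5. Two consequences of the formula

Keep the Levi form hypothesis of Theorem A. Take $\varphi_j$ and $h$ from Section 3, with $\varphi_0=1$.

**Finite-dimensional cohomology suffices.** Let $\mathcal H_p$ be the space of germs at $p$ of smooth $\bar\partial_M$-closed (0,1)-forms, modulo exact ones. *If $\dim\mathcal H_p<\infty$, then $M$ is embeddable at $p$.*

To see this, send each polynomial $R$ with $R(0)=0$ to the classes of the forms $\bar\partial_M(\varphi_jR(1/h))$, $0\le j\le N$. These forms are smooth by (F), and closed. The resulting linear map into $\mathcal H_p^{N+1}$ has a nonzero element $R(y)=a_1y+\dots+a_my^m$ in its kernel, with $a_m\neq0$. The function
$$\tilde h=\frac1{R(1/h)}=\frac{h^m}{a_m+a_{m-1}h+\dots+a_1h^{m-1}}$$
is smooth near $p$ and vanishes exactly at $p$. All the forms $\bar\partial_M(\varphi_j/\tilde h)$ are exact near $p$. So (1), with $\tilde h$ in place of $h$, gives an embedding.

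In the setting of Theorem B, it follows that $\mathcal H_p$ is zero if $M$ is embeddable at $p$, and infinite-dimensional otherwise.

**Closed range suffices.** It is remarked in [BHN], using a further a priori estimate, that one only needs local exactness of $C^\infty$ limits of exact forms. This also follows from (1), because
$$f_j=\lim_{\eta\downarrow0}\ \bar\partial_M\frac{\varphi_j}{h+\eta}$$
in $C^\infty$ on a fixed neighbourhood of $p$. Convergence is clear away from $p$. Near $p$ we have $|h+\eta|\ge c|x|^2$, so by flatness each derivative of these forms is $O(|x|)$, uniformly for $0<\eta\le1$.

## References

[A] M. Andersson, *Integral representation with weights I*, Math. Ann. 326 (2003), 1–18.

[AFN] A. Andreotti, G. Fredricks, M. Nacinovich, *On the absence of Poincaré lemma in tangential Cauchy–Riemann complexes*, Ann. Scuola Norm. Sup. Pisa (4) 8 (1981), 365–404.

[AH] A. Andreotti, C. D. Hill, *E. E. Levi convexity and the Hans Lewy problem I, II*, Ann. Scuola Norm. Sup. Pisa 26 (1972), 325–363 and 747–806.

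[B] L. Boutet de Monvel, *Intégration des équations de Cauchy–Riemann induites formelles*, Séminaire Goulaouic–Lions–Schwartz 1974–1975, Exposé 9.

[BHN] J. Brinkschulte, C. D. Hill, M. Nacinovich, *The Poincaré lemma and local embeddability*, Boll. Unione Mat. Ital. (8) 6-B (2003), 393–398; arXiv:0711.0227.

[BHN2] J. Brinkschulte, C. D. Hill, M. Nacinovich, *On the nonvanishing of abstract Cauchy–Riemann cohomology groups*, Math. Ann. (2016); arXiv:1509.04461.

[BS] A. Boggess, M.-C. Shaw, *A kernel approach to the local solvability of the tangential Cauchy Riemann equations*, Trans. Amer. Math. Soc. 289 (1985), 643–658.

[CC] J. Chaumat, A.-M. Chollet, *Estimations höldériennes pour les équations de Cauchy–Riemann dans les convexes compacts de $\mathbb C^n$*, Math. Z. 207 (1991), 501–534.

[H] G. M. Henkin, *The Lewy equation and analysis on pseudoconvex manifolds*, Russian Math. Surveys 32:3 (1977), 59–130.

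[LR] I. Lieb, R. M. Range, *Lösungsoperatoren für den Cauchy-Riemann-Komplex mit $C^k$-Abschätzungen*, Math. Ann. 253 (1980), 145–164.

[R] R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Graduate Texts in Mathematics 108, Springer, 1986.

[W] S. M. Webster, *On the local solution of the tangential Cauchy–Riemann equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 6 (1989), 167–182.
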